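\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\title[The $j$-planes of odd order]
{A complete classification of the $j$-planes of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $q$ be an odd prime power and let $X^2+aX+b$ be irreducible over
$\F_q$. We find all exponents $j$ for which $X(X^2+aX+b)^j$ permutes
$\F_q$. This classifies the $j$-planes of Johnson, Pomareda and Wilke in
odd order, and with them the flocks of the quadratic cone whose planes
have coefficients $(bt,at^{j+1},t^{2j+1})$. Every such flock is linear,
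or is a Kantor--Knuth, Fisher--Thas--Walker or Kantor monomial flock.
No restriction is placed on $j$ or on the odd characteristic. When
$a\ne0$ and $q-1\nmid j$, products over cyclotomic cosets lead to a
lacunary polynomial identity, from which we deduce that
$\gcd(j,q-1)\leqslant2$ and that $a^2/b$ is $3$ or $5$. The exponent is
then recovered by comparing power sums of negative order with those of
a translate of $X^3$ or of the Dickson polynomial of degree five.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $q$ be a power of a prime $p$. A \emph{spread} of a four-dimensional
space over $\F_q$ is a family of two-dimensional subspaces that
partitions the nonzero vectors; it defines a translation plane of order
$q^2$. Fix $j\geqslant0$ and $\theta\in\F_{q^2}\setminus\F_q$. In
$\F_q^2\oplus\F_{q^2}$ consider $L_\infty:=0\oplus\F_{q^2}$ and
\begin{equation}\label{eq:spread}
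 L_z:=\bigl\{\bigl(x,y,\,z(xz^{j(q+1)}-\theta y)\bigr):x,y\in\F_q\bigr\},
 \qquad z\in\F_{q^2}.
\end{equation}
When these subspaces form a spread, the resulting plane is a
\emph{$j$-plane}. Such planes were introduced by Johnson, Pomareda and
Wilke \cite{JPW91}. If $Q=X^2+aX+b$ is the minimal polynomial of
$\theta$, their existence is governed by the permutation behaviour of
\[
 F_j(X):=X\,(X^2+aX+b)^j\in\F_q[X].
\]
In this paper we decide, for every odd $q$ and all $a$, $b$ and $j$,
whether $F_j$ permutes $\F_q$.

The problem has a second geometric form. A \emph{flock} of the cone
$X_0X_2=X_1^2$ in $\mathrm{PG}(3,q)$ is a set of $q$ planes whose
sections partition the cone minus its vertex. Flocks give rise to
generalized quadrangles \cite{Tha87}. Through the correspondence of
Baker, Ebert and Penttila \cite{BEP05}, the $j$-planes are equivalent to
the flocks of the form
\begin{equation}\label{eq:flock}
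 X_3=bt\,X_0+at^{j+1}X_1+t^{2j+1}X_2,\qquad t\in\F_q;
\end{equation}
see \cite{Joh08}. For even $q$, Johnson \cite{Joh08} combined this with
the work of Penttila and Storme \cite{PS98} to determine all $j$-planes.
That route depends on hyperovals, which do not exist for odd $q$.

For odd $q$ the known flocks \eqref{eq:flock} are the linear ones, those
of Fisher, Thas and Walker \cite{FT79}, and two families of Kantor
\cite{Kan86}. Bader, Ghinelli and Penttila \cite{BGP01} studied flocks
with monomial coefficients, mainly in the semifield case. To our
knowledge the $j$-planes of odd order had not been classified, even for
prime $q$. Estimates for points on curves apply only when $j$ is small
compared with $q$, and the difficulty is to treat all residues of $j$
modulo $q-1$.

\subsection{Main results}
Our main theorem shows that the known examples are the only ones.

\begin{theorem}\label{thm:main}
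Let $q$ be a power of an odd prime $p$, let $X^2+aX+b$ be irreducible
over $\F_q$, and let $j\geqslant0$. Then $F_j$ permutes $\F_q$ if and
only if $(a,b,j)$ appears in Table~\ref{tab:main}.
\end{theorem}

\begin{table}[ht]
\centering
\caption{The permutation polynomials $F_j$. Congruences are taken
modulo $q-1$.}\label{tab:main}
\begin{tabular}{@{}lll@{}}
\toprule
Coefficients & Exponent & Flock\\
\midrule
arbitrary & $j\equiv0$ & linear\\
$a=0$ & $2j+1\equiv p^i$ for some $i\geqslant0$ & Kantor--Knuth or linear\\
$a^2=3b\ne0$ & $j\equiv1$ or $3j\equiv-1$ & Fisher--Thas--Walker\\
$a^2=5b\ne0$ & $j\equiv2$ or $5j\equiv-2$ & Kantor monomial\\
\bottomrule
\end{tabular}
\end{table}

Irreducibility amounts to $q\equiv2\pmod3$ in the third row and to
$q\equiv\pm2\pmod5$ in the fourth. There are no sporadic cases. In
geometric terms the theorem reads as follows.

\begin{corollary}\label{cor:geometry}
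Let $q$ be odd, let $j\geqslant0$, and let
$\theta\in\F_{q^2}\setminus\F_q$ have minimal polynomial $X^2+aX+b$.
The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $L_\infty$ and the subspaces \eqref{eq:spread} form a spread;
\item the planes \eqref{eq:flock} form a flock;
\item $(a,b,j)$ appears in Table~\ref{tab:main}.
\end{enumerate}
When they hold, the flock is the one named in the table.
\end{corollary}

The term \emph{monomial flock} is also used when the three exponents in
\eqref{eq:flock} are unrelated. We make no claim about that larger class.

\subsection{Ideas of the proofs}
The case $a=0$ follows from the theorem on the directions determined by
a function \cite{BBB99,Bal03}. Suppose that $a\ne0$ and that
$g:=\gcd(j,q-1)$ is less than $q-1$.

\emph{The coefficient.} The map $F_j$ preserves every coset of the
$g$-th powers. Multiplying its values over each coset produces a
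quadratic polynomial that maps the $g$-th roots of unity into
themselves. A differentiation argument in the manner of R\'edei
\cite{Red73} shows that either $g\leqslant2$, or one of $g+1$ and $2g+1$
is a power of $p$. After excluding the latter cases we obtain
$g\leqslant2$ and $a^2=(2g+1)b$ (Proposition~\ref{prop:coefficient}).

\emph{The exponent.} For these coefficients $XQ^g$ is itself a
permutation polynomial. Write $rj\equiv g\pmod{q-1}$. Up to a symmetry,
we must prove that $r=1$. We use two techniques of Tang and Fan
\cite[Sections~3 and~4]{TF26}: power sums are evaluated as residues, and
sums whose order is close to a power $K$ of $p$ are used to fix an
exponent digit by digit. Once $r\equiv1\pmod K$, the sums of order at
most $K$ agree with those of $XQ^g$ until a multiple of $r$ has to be
reduced modulo $(q-1)/g$. The discrepancy caused by the first reduction
is essentially a single binomial coefficient (Lemma~\ref{lem:closed}).
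Its nonvanishing bounds $r$ from above, and the sum of order $K+1$ then
gives $r\equiv1\pmod{pK}$.

\subsection{Organization}
Section~\ref{sec:prelim} settles the case $a=0$ and evaluates the power
sums. Section~\ref{sec:coefficient} determines $g$ and $a^2/b$.
Section~\ref{sec:exponent} determines the exponent and proves
Theorem~\ref{thm:main}. Corollary~\ref{cor:geometry} is proved in
Section~\ref{sec:geometry}.

\section{Preliminaries}\label{sec:prelim}

From now on $q$ is odd. For $z\in\F_{q^2}$ write $\bar z=z^q$ and
$\Tr z=z+\bar z$. Thus $Q=(X-\theta)(X-\bar\theta)$. Put
\[
 u:=\bar\theta/\theta,\qquad \delta:=\theta-\bar\theta=(1-u)\theta .
\]
Then $\bar u=u^{-1}$, $\bar\delta=-\delta$ and $u+u^{-1}=a^2/b-2$. If
$a\ne0$, then $u^2\ne1$, so $u\notin\F_q$. The class of $\theta^E$ modulo
$\F_q^\times$ is determined by $u^E$; in particular $\theta^E\in\F_q$
exactly when $u^E=1$. Integers occurring as coefficients are read modulo
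$p$.

\subsection{The case \texorpdfstring{$a=0$}{a=0}}

\begin{lemma}\label{lem:generators}
The polynomial $F_j$ permutes $\F_q$ if and only if $t\mapsto tQ(xt^j)$
permutes $\F_q$ for every $x\in\F_q$.
\end{lemma}
\begin{proof}
If $y=xt^j$, then $F_j(y)=x\,(tQ(y))^j$. Suppose that $F_j$ is injective
and that $tQ(y)=t'Q(y')$, where $y'=xt'^j$. Then $y=y'$, and hence
$t=t'$. Conversely, suppose that $F_j(y)=F_j(y')=x$. The elements
$t=1/Q(y)$ and $t'=1/Q(y')$ satisfy $y=xt^j$ and $y'=xt'^j$, and both are
mapped to $1$. So $t=t'$ and $y=y'$.
\end{proof}

\begin{proposition}\label{prop:zero}
If $a=0$, then $F_j$ permutes $\F_q$ if and only if $2j+1$ is congruent
to a power of $p$ modulo $q-1$.
\end{proposition}
\begin{proof}
Here $-b$ is a nonsquare. By Lemma~\ref{lem:generators}, $F_j$ is a
permutation exactly when no difference quotient of $t\mapsto t^{2j+1}$
is a nonsquare. This holds for $t\mapsto t^{p^i}$. For the converse we
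use the following theorem \cite{BBB99,Bal03}: for odd $q$, a function
$\F_q\to\F_q$ that vanishes at $0$ and has fewer than $(q+3)/2$ distinct
difference quotients is additive. An additive power function is a field
automorphism.
\end{proof}

\subsection{Power sums and residues}
For integers $k$ and $m\geqslant1$, put
\[
 S(k,m):=\sum_{x\in\F_q^\times}\frac{x^k}{Q(x)^m},\qquad
 R(k,m):=\Res_{x=\theta}\frac{x^k\,dx}{(x-\theta)^m(x-\bar\theta)^{m+1}} .
\]
Since $Q(b/x)=bQ(x)/x^2$, the substitution $x\mapsto b/x$ gives
\begin{equation}\label{eq:symmetry}
 S(k,m)=b^{k-m}S(2m-k,m).
\end{equation}

\begin{lemma}\label{lem:residue}
If $1\leqslant m\leqslant q$ and $1\leqslant k\leqslant q+2m-2$, then
$S(k,m)=-\Tr R(k,m)$.
\end{lemma}
\begin{proof}
The differential $x^k\,dx/\bigl(Q^m(x^q-x)\bigr)$ is regular at infinity,
and its residues at the points of $\F_q$ add up to $-S(k,m)$. Since
$x^q-x=-(x-\bar\theta)+(x-\theta)^q$, its residue at $\theta$ is
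$-R(k,m)$. The residue at $\bar\theta$ is the conjugate of this.
\end{proof}

The first two residues are
\begin{equation}\label{eq:small}
 R(k,1)=\frac{\theta^k}{\delta^2},\qquad
 R(k,2)=\frac{\theta^k\bigl(k(1-u)-3\bigr)}{\delta^4}.
\end{equation}
We also need the orders close to a power of $p$ or to twice such a power.

\begin{lemma}\label{lem:sparse}
Let $K>1$ be a power of $p$, put $v=u^K$, and write $k=k_0+Kk_1$ with
$0\leqslant k_0<K$. Suppose that $\Tr R(k,m)=0$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item Put $i=K-1-k_0$. Let $l$ satisfy $i<2l\leqslant K$, and let $e$ be
the coefficient of $X^i$ in $(X-\theta)Q^{l-1}$. Then
\begin{align}
 e\,\theta^{Kk_1}&\in\F_q&&\text{if }m=K-l,\label{eq:one}\\
 e\,\theta^{Kk_1}\bigl(k_1(1-v)-2\bigr)&\in\F_q&&\text{if }m=2K-l.
 \label{eq:two}
\end{align}
In particular,
\begin{equation}\label{eq:minus}
 u^{k+2-K}=1\qquad\text{if }m=K-1\text{ and }k\equiv-1\text{ or }-2\pmod K.
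\end{equation}
\item If $m=K+1$, then $A=u^{k_0}$ and $B=v^{k_1}$ satisfy
\begin{equation}\label{eq:plus}
 k_1(1-v)(1-AB/v)+k_0(1-u)(B-A/u)=(1+A)(1+B).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The $K$-th power of a rational function $G$ is a Laurent series in
$(x-\theta)^K$. Hence $\Res_\theta x^cG^K\,dx$ is zero for
$0\leqslant c<K-1$ and equals $(\Res_\theta G\,dx)^K$ for $c=K-1$. For
$m=tK-l$, the differential defining $R(k,m)$ is
$x^k(x-\theta)Q^{l-1}Q^{-tK}\,dx$. The only term of
$x^k(x-\theta)Q^{l-1}$ with exponent $\equiv-1\pmod K$ is $ex^{k+i}$.
Therefore
\[
 R(k,m)=e\,\bigl(\Res_\theta x^{k_1}Q^{-t}\,dx\bigr)^K .
\]
The inner residue is $\theta^{k_1}/\delta$ for $t=1$ and
$\theta^{k_1}(k_1(1-u)-2)/\delta^3$ for $t=2$. As $\bar\delta=-\delta$,
this proves \eqref{eq:one} and \eqref{eq:two}. For \eqref{eq:minus} take
$l=1$, so that $e=-\theta$ or $e=1$.

(2) Write the differential as
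\[
 \Omega\cdot\Bigl(\frac{x^{k_1}}{x-\bar\theta}\Bigr)^K,\qquad
 \Omega=\frac{x^{k_0}\,dx}{(x-\theta)^{K+1}(x-\bar\theta)^2}.
\]
Modulo $(x-\theta)^{2K}$ the second factor equals
$\theta^{Kk_1}\delta^{-K}\bigl(1+(k_1(1-v)-1)(x-\theta)^K\delta^{-K}\bigr)$.
The only poles of $\Omega$ are $\theta$ and $\bar\theta$, so
\[
 \Res_\theta\Omega=-\Res_{\bar\theta}\Omega
 =\bar\theta^{k_0}\bigl(k_0(1-u^{-1})-1\bigr)\delta^{-K-2}.
\]
It follows that
\[
 \delta^{2K+2}R(k,m)
 =\theta^k\Bigl(k_1(1-v)-1+A\bigl(k_0(1-u^{-1})-1\bigr)\Bigr).
\]
Adding the conjugate and using $\bar\theta^k=AB\,\theta^k$ gives
\eqref{eq:plus}.
\end{proof}

\section{Restricting the coefficient}\label{sec:coefficient}

Until Section~\ref{subsec:proof} we assume that $F_j$ permutes $\F_q$,
that $a\ne0$, and that $q-1\nmid j$. Put
\[
 g:=\gcd(j,q-1),\qquad \ell:=(q-1)/g\geqslant2 .
\]
Call an integer $r$ \emph{admissible} if
\[
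 S(k,gn)=0\qquad\text{whenever }0<n<\ell\text{ and }k\equiv-nr\pmod\ell .
\]
This depends only on $r$ modulo $\ell$. Every solution of
$rj\equiv g\pmod{q-1}$ is admissible. Indeed, in that case
$jk\equiv-gn\not\equiv0\pmod{q-1}$, so
$S(k,gn)=\sum_{x\ne0}F_j(x)^k=0$. By \eqref{eq:symmetry}, if $r$ is
admissible then so is $-r-2g$.

\subsection{Products over cosets}
Put
\[
 P(X):=(X-\theta^\ell)(X-\bar\theta^\ell)=X^2-TX+N,
 \qquad\kappa:=4-a^2/b .
\]
Since $F_j(x)^\ell=x^\ell$, the map $F_j$ permutes the set
$\{x:x^\ell=\zeta\}$ for each $g$-th root of unity $\zeta$. The product
of $Q$ over this set is $P(\zeta)\in\F_q^\times$, so $P(\zeta)^j=1$. The
product of $Q$ over all of $\F_q^\times$ is $(u-1)(u^{-1}-1)=\kappa$.
Hence
\begin{equation}\label{eq:products}
 P(\zeta)^g=1\quad(\zeta^g=1),\qquad
 \kappa=\prod_{\zeta^g=1}P(\zeta),\qquad \kappa^g=1 .
\end{equation}

\begin{lemma}\label{lem:lacunary}
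If $g\geqslant3$, then there is a power $s$ of $p$ such that either
$g=s-1$, or $g=(s-1)/2$ and $u^\ell=1$.
\end{lemma}
\begin{proof}
By \eqref{eq:products}, $P^g=1+(X^g-1)U$ with $U$ monic of degree $g$.
Differentiating, and using $p\nmid g$, gives
$UP\equiv XP'\pmod{X^g-1}$. Thus $UP=XP'+(X^g-1)V$ with $V$ monic of
degree two, and
\begin{equation}\label{eq:lacunary}
 P^{g+1}=V_0+X^gV_1+X^{2g}V,\qquad V_0=P-XP'+V,\quad V_1=XP'-2V .
\end{equation}
Both $V_0$ and $V_1$ have degree at most one, and $V_0(0)\ne0$. Note that
$u^\ell=1$ exactly when $P$ has a double root.

Let $g=3$. The coefficients of $X^2$ and $X^5$ in $P^4$ vanish, so
$2N+3T^2=0$ and $T(T^2+3N)=0$. As $N\ne0$, this forces $p=7$ and
$T^2=4N$. The second alternative holds with $s=7$.

Let $g\geqslant4$. The operator $G\mapsto XPG'-(g+1)XP'G$ annihilates
$P^{g+1}$ and sends $X^c$ into the span of $X^c,X^{c+1},X^{c+2}$. It
therefore annihilates each of the three summands in \eqref{eq:lacunary}.
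So at every point the order of vanishing of a nonzero summand is
congruent modulo $p$ to that of $P^{g+1}$.

If $p\mid g+1$, then $X^{2g}V$ is a $p$-th power, whence $V=X^2$. Now
\eqref{eq:lacunary} reads $P(X)^{g+1}=P(X^{g+1})$. Counting distinct
roots shows that $g+1$ is a power of $p$.

If $p\nmid g+1$, then $V_0$ vanishes at every root of $P$, so
$P=(X-\tau)^2$. A nonzero $V_1$ would also be a multiple of $X-\tau$,
and $X^gV_1$ would have order $g\not\equiv0\pmod p$ at $0$. Hence
$V_1=0$ and $V=X(X-\tau)$, and \eqref{eq:lacunary} becomes
$(X-\tau)^{2g+1}=X^{2g+1}-\tau$. Thus $2g+1$ is a power of $p$.
\end{proof}

\subsection{Excluding subfields}

\begin{proposition}\label{prop:coefficient}
We have $g\in\{1,2\}$ and $a^2=(2g+1)b$.
\end{proposition}
\begin{proof}
\emph{The cases $g=1$ and $g=2$.} If $g=1$, then $\kappa=1$ by
\eqref{eq:products}. If $g=2$, then $P(1)$, $P(-1)$ and $N=b^\ell$ all
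lie in $\{1,-1\}$. If in addition $\kappa=1$, then $P(1)=P(-1)=1+N$,
which forces $p=3$ and then $a^2=3b=0$. So $\kappa=-1$. In both cases
$a^2=(2g+1)b$.

Suppose now that $g\geqslant3$, and take $s$ from
Lemma~\ref{lem:lacunary}. The $g$-th roots of unity generate $\F_s$, so
$\F_s\subseteq\F_q$ and $u+u^{-1}=2-\kappa\in\F_s$. Since $u\notin\F_q$,
we get $u^s=u^{-1}$, and $[\F_q:\F_s]$ is odd. Consequently
$(q-1)/(s-1)\equiv1\pmod{s+1}$. In the second alternative of the lemma
this gives $1=u^\ell=u^2$, which is false. Hence
\[
 g=s-1,\qquad s\geqslant5,\qquad u^\ell=u,\qquad \ell\equiv1+s\pmod{s^2}.
\]
Let $rj\equiv g\pmod{q-1}$, and choose $\rho\equiv-r\pmod\ell$ with
$0<\rho<\ell$. We apply Lemmas~\ref{lem:residue} and~\ref{lem:sparse}
with $K=s$. All values of $k$ below lie between $1$ and $q-1$.

\emph{The order $m=s-1$.} Take $k=\rho+c\ell$ with
$0\leqslant c\leqslant s-2$, so that $k\equiv\rho+c\pmod s$. By
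\eqref{eq:minus}, $u^{k+3}=1$ whenever $k\equiv-1$ or $-2\pmod s$. Since
$u^\ell\ne1$, this cannot hold for two consecutive values of $c$. So
either $\rho\equiv0\pmod s$ and $u^\rho=1$, or $\rho\equiv-1\pmod s$ and
$u^\rho=u^{-3}$.

\emph{The order $m=2s-2$.} We use \eqref{eq:two} with $l=2$. For
$i=0,1,2,3$ the coefficient $e$ equals $-b\theta$, $b-a\theta$,
$a-\theta$, $1$ respectively. The factor
\[
 k_1(1-v)-2=k_1-2-k_1\theta^2/b
\]
equals $a\theta/b$ when $k_1\equiv1\pmod p$.

Let $\rho\equiv0\pmod s$. For $k=2\rho+(s-4)\ell$ we have $i=3$ and
$u^{sk_1}=u^{k+5}=1$, so \eqref{eq:two} gives $k_1\equiv0\pmod p$.
Adding $\ell$ to $k$ gives $i=2$, $u^{sk_1}=1$ and $k_1\equiv1\pmod p$.
Then $(a-\theta)\theta=2a\theta+b$ lies in $\F_q$, a contradiction.

Let $\rho\equiv-1\pmod s$. For $k=2\rho+\ell$ we have $i=0$ and
$u^{sk_1}=u^{k+2}=u^{-3}$. So $(k_1-2)\theta^{-2}\in\F_q$, that is,
$k_1\equiv2\pmod p$. Subtracting $\ell$ from $k$ gives $i=1$,
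$u^{sk_1}=u^{-3}$ and $k_1\equiv1\pmod p$. Then
$(b-a\theta)\theta^{-2}=-1-2a/\theta$ lies in $\F_q$, again a
contradiction.
\end{proof}

\section{Determining the exponent}\label{sec:exponent}

Put $D:=2g+1\in\{3,5\}$. Since $a^2=Db\ne0$, we have $p\ne D$, and after
scaling $X$ we may assume
\[
 Q=X^2+DX+D .
\]
The discriminant is $-3$ or $5$. Thus $q$ is an odd power of $p$, with
$p\equiv2\pmod3$ if $g=1$ and $p\equiv\pm2\pmod5$ if $g=2$. Moreover
$\theta\in\F_{p^2}$ and $u^{p+1}=1$. For a power $K$ of $p$ we therefore
have $u^K=u$ if $K$ is a square, and $u^K=u^{-1}$ if it is not.

The polynomial $\Psi:=XQ^g$ satisfies
\begin{equation}\label{eq:model}
 \Psi(y-1)=y^3-1\quad(g=1),\qquad
 \Psi\bigl((z-z^{-1})^2\bigr)=(z^5-z^{-5})^2\quad(g=2).
\end{equation}
In the second case $\Psi(X-2)+2$ is the Dickson polynomial of degree
five with parameter $1$, which permutes $\F_q$ because $5\nmid q^2-1$
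\cite[Theorem~7.16]{LN97}. So in both cases $\Psi$ permutes $\F_q$, and
$1$ is admissible. We shall prove that every admissible $r$ is congruent
to $1$ or to $-D$ modulo $\ell$.

If $g=1$, then $u$ has order six. If $g=2$, then $u+u^{-1}=3$, and
\begin{equation}\label{eq:signs}
 u^{(K-1)/2}=1\quad(K\text{ a square}),\qquad
 u^{(K+1)/2}=-1\quad(K\text{ a nonsquare}),\qquad u^\ell=-u^{-1}.
\end{equation}
The second equality holds because
$u^{(K+1)/2}=(\theta\bar\theta)^{(K-1)/2}=5^{(K-1)/2}$, and the third is
its case $K=q$.

\subsection{The first digit}

\begin{lemma}\label{lem:first}
Let $r$ be admissible. After replacing $r$ by a suitable integer
congruent to $r$ or to $-r-2g$ modulo $\ell$, we have
\[
 1\leqslant r<\ell,\qquad r\equiv1\pmod p,\qquad u^r=u .
\]
If $g=1$ or $p=13$, we may also require $r<\ell/2$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:residue} and \eqref{eq:small}. Let $g=1$. We may
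assume $-1\leqslant r\leqslant\ell/2-1$. The sum $S(q-1-r,1)$ gives
$u^{-2-r}=-1$, so $r\equiv1\pmod6$ and $r\geqslant1$. For $k=q-1-2r$ we
then have $u^k=u^2$, and $S(k,2)=0$ reads $k(1-u)^2=3(1+u^2)$. Hence
$k\equiv-3$ and $r\equiv1\pmod p$.

Let $g=2$. We may assume $-2\leqslant r\leqslant\ell-2$, a range
preserved by $r\mapsto\ell-4-r$. Put $k=\ell-r$ and $w=1-u$, so that
$w\bar w=w+\bar w=-1$ and $\bar w/w=u^\ell$. Since $S(k,2)$ and
$S(k+\ell,2)$ vanish, both
\[
 \theta^k(kw-3)\qquad\text{and}\qquad
 \theta^{k+\ell}\bigl((k-\tfrac12)w-3\bigr)
\]
have trace zero. Multiplying the first by the conjugate of the second
shows that $\bar w(kw-3)\bigl((k-\frac12)\bar w-3\bigr)\in\F_q$. In the
basis $1,\bar w$, the second coordinate of this element is
$-(k-5)(k+\frac32)$. So $r\equiv1$ or $r\equiv-11/2\pmod p$. The map
$r\mapsto\ell-4-r$ interchanges these two classes, and we may assume
$r\equiv1$. For $p=13$ the classes coincide, and we take the smaller of
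the two values.

Now $k-\frac12\equiv-2\pmod p$, and $-2w-3\ne0$. The second trace
condition therefore determines $u^r$. It is satisfied by $r=1$, so
$u^r=u$. This excludes $r=-2$ when $p=3$, because then $u^2=-1$. Hence
$r\geqslant1$.
\end{proof}

\subsection{Comparison with \texorpdfstring{$\Psi$}{Psi}}
Fix $r$ as in Lemma~\ref{lem:first}, and put
\[
 \Delta:=r-1,\qquad \nu:=\ell/r>1 .
\]
Since $0\leqslant\Delta<q$, it suffices to prove $q\mid\Delta$. To a pair
of positive integers $(h,n)$ we attach
\[
 m=gn,\qquad k=h\ell-nr,\qquad k^*=h\ell-n .
\]
Thus $k=k^*-n\Delta$ and $u^k=u^{k^*}$. We call $(h,n)$ \emph{usable} if
$n<\ell$ and
\[
 h-g\leqslant n/\nu<h .
\]
These inequalities say that $1\leqslant k\leqslant q-1$, so a usable pair
satisfies $\Tr R(k,m)=0$. Below we always have $m<2K$ for a power $K<q$
of $p$, and then $n<\ell$ is automatic.

Since $1$ is admissible, $\Tr R(k^*,m)=0$ for $1\leqslant h\leqslant g$.
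For the next value $h=g+1$ we write
\[
 W(n):=\Tr R\bigl((g+1)\ell-n,\,gn\bigr),\qquad 0<n<\ell .
\]

\begin{lemma}\label{lem:closed}
The element $W(n)$ is the reduction modulo $p$ of the $p$-integral
rational number
\[
 \frac n{n+1}\binom{-2/3}{n}\quad(g=1),\qquad
 \pm\frac{4n}{2n+1}\binom{n-3/10}{2n}\quad(g=2).
\]
\end{lemma}
\begin{proof}
Subtract $\Tr R(\ell-n,gn)=0$ and use
$x^{q-1}-1\equiv-(x-\bar\theta)/x$ modulo $(x-\theta)^q$. This gives
\[
 W(n)=-\Tr\Res_\theta\Psi^{-n}x^{\ell-1}\,dx .
\]

Let $g=1$. Put $x=y-1$ and $\theta=\omega-1$, where $\omega$ is a
primitive cube root of unity. In the residue, $x^{\ell-1}$ may be replaced
by $\bar\theta/x^2=\bar\theta(1+y+y^2)^2/(y^3-1)^2$. With $y^3-1$ as
local parameter,
\[
 \Res_{y=\omega}\frac{y^c\,dy}{(y^3-1)^{n+2}}
 =\frac{\omega^{c+1}}3\binom{(c-2)/3}{n+1}.
\]
The trace of $\bar\theta\omega^{c+1}$ is $3,0,-3$ for
$c\equiv0,1,2\pmod3$, and the binomial coefficient vanishes for $c=2$.
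Hence
\[
 W(n)=-\binom{-2/3}{n+1}-2\binom{1/3}{n+1}
 =\frac n{n+1}\binom{-2/3}n .
\]

Let $g=2$. Put $\xi=z-z^{-1}$, $\eta=z^5-z^{-5}$ and $x=\xi^2$. Each root
of $Q$ has two unramified preimages $z=\zeta$, which are primitive fifth
roots of unity. At $z=\zeta$ we may replace
$x^{\ell-1}dx=-2\xi^q\,d(1/\xi)$ by
$-2(\zeta^q-\zeta^{-q})\,d(1/\xi)$. By \eqref{eq:model},
\[
 W(n)=\sum_{\zeta^5=1}(\zeta^q-\zeta^{-q})\Res_{z=\zeta}
 \eta^{-2n}\,d\Bigl(\frac{z^4+z^2+1+z^{-2}+z^{-4}}\eta\Bigr).
\]
Substitute $\zeta z$ for $z$ and sum over $\zeta$. Since
$q\equiv\pm2\pmod5$, we obtain
\[
 W(n)=\pm5\Res_{z=1}\eta^{-2n}\,d\Bigl(\frac{z^2-z^{-2}}\eta\Bigr).
\]
This residue is defined over $\mathbb Z[1/10]$, so we may compute it in
characteristic zero. Two integrations by parts and the symmetry
$z\mapsto z^{-1}$ turn it into
$\frac{4n}{2n+1}\Res_{z=1}\eta^{-2n-1}d(z^2)$. With $y=z^{10}$,
\[
 \Res_{z=1}\eta^{-2n-1}d(z^2)
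 =\frac15\Res_{y=1}\frac{y^{\,n-3/10}\,dy}{(y-1)^{2n+1}}
 =\frac15\binom{n-3/10}{2n}.\qedhere
\]
\end{proof}

We evaluate these binomial coefficients by Lucas' theorem, applied to the
$p$-adic digits of the upper entry. For a $p$-adic integer $\gamma$, let
$[\gamma]_K$ be its representative in $\{0,\dots,K-1\}$ modulo $K$.

\begin{lemma}\label{lem:compare}
Let $K$ be a power of $p$ with $1<K<q$, and suppose $\Delta=\alpha K$ for
an integer $\alpha$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item If $gn\leqslant K$, $W(n)\ne0$ and $n<(g+1)\nu$, then $n<\nu$.
\item If $(h,n)$ is usable and $K<m<2K$, then
\begin{equation}\label{eq:compare}
 \Tr R(k^*,m)=n\alpha\,\Tr\bigl((\theta\delta)^{-K}R(k^*,m-K)\bigr).
\end{equation}
If moreover $m=K+1$, the left side vanishes and $u^{k^*-K}\ne1$, then
$pK\mid\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\theta^{\Delta}\in\F_q^\times$ and
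\[
 x^k\equiv\theta^{-n\Delta}x^{k^*}
 \bigl(1-n\alpha\,\theta^{-K}(x-\theta)^K\bigr)\pmod{(x-\theta)^{2K}} .
\]
For a usable pair with $m\leqslant K$ this gives $\Tr R(k^*,m)=0$. So in
(1) the pair $(g+1,n)$ is not usable, and therefore $n<\nu$. For
$K<m<2K$ the same congruence gives \eqref{eq:compare}. When $m=K+1$, the
trace on its right side is
$(\theta^{k^*-K}-\bar\theta^{k^*-K})/\delta^{K+2}$, and $p\nmid n$.
\end{proof}

\subsection{The case \texorpdfstring{$a^2=3b$}{a2=3b}}

\begin{proposition}\label{prop:cubic}
If $g=1$, then $r=1$.
\end{proposition}
\begin{proof}
Here $p\geqslant5$. With $\theta=\omega-1$ we have
\[
 u=-\bar\omega,\qquad \theta^2=-3\omega,\qquad
 \delta=-\omega\theta,\qquad\delta^2=-3 .
\]
We prove by induction that $\nu>K+1$ and $pK\mid\Delta$ for every power
$K<q$ of $p$. The case $K=1$ is Lemma~\ref{lem:first}. Let $K>1$, put
$K'=K/p$, and write $\Delta=\alpha K$.

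\emph{Step 1: a first bound.} Put $n_K=[-2/3]_K$. This is $(2K-2)/3$ if
$K$ is a square and $(K-2)/3$ otherwise. Consider the integers
$n=\mu K'+n_{K'}\leqslant n_K$ with $\mu\geqslant1$; the last of them is
$n_K$. Their digits are bounded by those of $-2/3$, and their units
digit lies between $1$ and $(p-2)/3$. So $W(n)\ne0$. The first of them is
less than $2K'<2\nu$, and each is at most twice its predecessor.
Repeated use of Lemma~\ref{lem:compare}(1) gives $\nu>n_K$.

\emph{Step 2: $\nu>(K-1)/3$.} Otherwise $K$ is a nonsquare and
$(K-2)/3<\nu\leqslant(K-1)/3$. Since $\nu>2$, we have $K\geqslant11$.
The pairs $(6,2K-l)$ with $l=4,5$ are then usable. In the notation of
Lemma~\ref{lem:sparse} they have
\[
 i=5-l,\qquad k_1\equiv l\alpha-3\pmod p,\qquad u^{Kk_1}=-1,
 \qquad 1-v=-\bar\omega .
\]
So \eqref{eq:two} says that $e(k_1\bar\omega+2)$ has trace zero. For
$l=5$ we have $e=81(1-\omega)$, which gives $k_1=2$ in $\F_p$. For $l=4$
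we have $e=27(4-3\omega)$, which gives $5k_1=11$. Thus $5\alpha=5$ and
$20\alpha=26$, which is impossible for $p\geqslant5$.

\emph{Step 3: $\nu>K-1$.} Otherwise $(h,K-1)$ is usable for $h=2$ or
$h=3$, and $k\equiv1-h\pmod K$. By \eqref{eq:minus}, $u^{3-2h-2K}=1$.
But $u$ has even order.

\emph{Step 4: $\nu>K+1$.} Otherwise $(2,K+1)$ and $(2,K+2)$ are usable.
The digit of $-2/3$ at $K$ is $\equiv-2/3\pmod p$ if $K$ is a square and
$\equiv-1/3$ otherwise. Lemma~\ref{lem:closed} and \eqref{eq:small} give
the following values in \eqref{eq:compare}.
\[
\begin{array}{ll|ccc}
 K&n&W(n)&(\theta\delta)^{-K}R(k^*,n-K)&\text{conclus}\text{ion}\\ \hline
 \text{square}&K+1&2/9&\omega/27&\alpha=-6\\
 \text{square}&K+2&-20/81&(4-3\bar\omega)/(81\delta)&3\alpha=-10\\
 \text{nonsquare}&K+1&1/9&-1/27&2\alpha=-3
\end{array}
\]
The first two rows are incompatible, so $K$ is a nonsquare. The pair
$(h,2K-1)$ is usable for $h=2$ or $h=3$, and it has
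\[
 i=h-2,\qquad k_1\equiv\alpha-3\pmod p,\qquad u^{Kk_1}=-u^{-h}.
\]
For $h=2$, \eqref{eq:two} puts
$\theta^2(k_1\bar\omega+2)=-3(k_1+2\omega)$ in $\F_q$, which is false.
For $h=3$ it gives $\alpha=3$, contrary to the third row.

\emph{Step 5: the next digit.} The pair $(1,K+1)$ is now usable, and
$u^{k^*-K}=u^{-2K-3}\ne1$. By Lemma~\ref{lem:compare}(2),
$pK\mid\Delta$. At $K=q/p$ this gives $\Delta=0$.
\end{proof}

\subsection{The case \texorpdfstring{$a^2=5b$}{a2=5b}}
Let $g=2$ and $\gamma=-3/10$. For a power $K>7$ of $p$ put
\[
 n_K^*:=\min\bigl([\gamma]_K,\,K-1-[\gamma]_K\bigr).
\]
Thus $10n_K^*$ is $K-3$ or $K-7$ if $K$ is a nonsquare, and $3K-3$ or
$3K-7$ if $K$ is a square. Put $n_K:=n_K^*-1$ if $p\mid n_K^*$, and
$n_K:=n_K^*$ otherwise. The first case can occur only for $p=3$ or $7$.
For example, $n_9=n_{27}=2$ and $n_{49}=13$.

For $n=n_K$ we have $p\nmid n(2n+1)$ and $2n\leqslant n+[\gamma]_K<K$.
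The coefficient $\binom{n+[\gamma]_K}{2n}$ is one of
\[
 \binom{2n}{2n},\qquad\binom{2n+1}{2n},\qquad
 \binom{K-1}{2n},\qquad\binom{K-2}{2n},
\]
so it is congruent to $1$ or to $2n+1$ modulo $p$. Let $c$ be the digit
of $\gamma$ at $K$, and put $\epsilon_K=\min(c,p-1-c)$. For $7<K<q$,
Lemma~\ref{lem:closed} and Lucas' theorem give
\begin{equation}\label{eq:nonzero}
 W(\mu K+n_K)\ne0\quad(0\leqslant\mu\leqslant\epsilon_K),
 \qquad\text{and we have}\qquad n_{pK}<(\epsilon_K+1)K .
\end{equation}

\begin{proposition}\label{prop:quintic}
If $g=2$, then $r=1$.
\end{proposition}
\begin{proof}
We prove the following by induction over the powers $K$ of $p$ with
$1<K<q$:
\[
 \nu>n_K\ \text{ if }K>7,\qquad
 \nu>\frac{K-1}2\ \text{ unless $K$ is a power of $9$},\qquad
 pK\mid\Delta .
\]
By Lemma~\ref{lem:first} or the preceding stage, we may write
$\Delta=\alpha K$. Put $K'=K/p$.

\emph{Step 1: $\nu>n_K$ if $K>7$.} If $K'>1$ is a power of $9$, then
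$n_K=n_{K'}<\nu$. In the other cases we list integers $n\leqslant K/2$
with $W(n)\ne0$, ending with $n_K$, such that the first is less than
$3\nu$ and each is at most three times its predecessor.
Lemma~\ref{lem:compare}(1) then gives the claim.

For $K=p$ take $1,2,\dots,n_p$. For $K=9$ take $2$ alone. For $K=49$ we
know that $\nu>3$, and we take $6,13$; here $[\gamma]_{49}=34$ and
$\binom{40}{12}\equiv5\pmod7$. Finally let $K'>7$. By
\eqref{eq:nonzero} we may take $\mu K'+n_{K'}$ for
$1\leqslant\mu\leqslant\epsilon_{K'}$, followed by $n_K$. The first of
these is less than $13K'/10\leqslant3(K'-1)/2<3\nu$.

The formulas for $n_K$ now give
\begin{equation}\label{eq:square}
 \nu>n_K\geqslant(K+1)/6\qquad\text{if $K$ is a square}.
\end{equation}

\emph{Step 2: $\nu>(K-1)/10$.} Suppose not. Then $K$ is a nonsquare by
\eqref{eq:square}. Since $\nu>1$, and $\nu>2$ when $p=13$, we have
$K\geqslant17$. Put $n=(K+1)/2$. We claim that
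\begin{equation}\label{eq:window}
 5<n/\nu<7,\qquad\text{and}\qquad n/\nu<6\ \text{ if }p=13 .
\end{equation}
For $K\geqslant23$ this follows from Step~1, because
$n_K\geqslant(K+1)/14$, and $n_K\geqslant(K+1)/12$ if $p=13$.

For $K=17$ it is enough to show $\nu>7/5$. Otherwise $(7,7)$ is usable,
with $l=3$, $i=1$, $e=25(1-2\theta)$ and $u^{Kk_1}=u^{-2}$. By
\eqref{eq:one}, the element $(1-2\theta)\theta^{-2}=-3/\theta-1/5$ would
lie in $\F_q$. This proves \eqref{eq:window}.

So $(7,n)$ is usable, and either $(6,n)$ is usable, or $p\ne13$ and
$(8,n)$ is usable. By \eqref{eq:signs}, these pairs have the following
data in \eqref{eq:plus}, where $v=u^{-1}$.
\[
\begin{array}{c|cccc|c}
 h&k_0&k_1\bmod p&A&B&\text{equation}\\ \hline
 6&(K-7)/2&-(\alpha+2)/2&-u^{-4}&u^{-2}&5k_1+7=9\\
 7&K-4&-(\alpha+3)/2&u^{-5}&u^{-2}&8k_1+12=15\\
 8&(K-9)/2&-(\alpha+2)/2&-u^{-5}&u^{-3}&13k_1+9=22
\end{array}
\]
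The last column is \eqref{eq:plus} divided by $(u^2-1)u^{-4}$,
$(u+1)u^{-4}$ and $(u^2-1)u^{-5}$ respectively, and simplified with
$u+u^{-1}=3$. The three equations are
\[
 5\alpha=-14,\qquad4\alpha=-15,\qquad13(\alpha+4)=0 .
\]
The first two force $p=19$, whereas $p\equiv\pm2\pmod5$. The last two
force $p=13$. In either case we have a contradiction.

\emph{Step 3: $\nu>(K-1)/2$ unless $K$ is a power of $9$.} Put
$n=(K-1)/2$ and suppose $\nu\leqslant n$. By Step~2, the pair $(h,n)$ is
usable for $h=3$ or $h=5$, and $k\equiv(1-h)/2\pmod K$. Equation
\eqref{eq:minus} gives
\[
 -u^{\,1-h-3(K-1)/2}=1 .
\]
If $K$ is a nonsquare, this reads $u^{4-h}=1$, which is false. If $K$ is
a square, then $h=3$ by \eqref{eq:square}, and it reads $u^2=-1$. As
$u^2+1=3u$, this forces $p=3$.

\emph{Step 4: the next digit.} Put $n=(K+1)/2$. If $K$ is not a power of
$9$, then $(2,n)$ is usable by Step~3. Here $u^{k^*-K}$ equals $-u^{-1}$
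if $K$ is a nonsquare and $u^{-4}$ if $K$ is a square. Neither is $1$,
since $u^4=1$ only for $p=3$. So Lemma~\ref{lem:compare}(2) gives
$pK\mid\Delta$.

If $K$ is a power of $9$, then \eqref{eq:square} shows that $(h,n)$ is
usable for $h=1$ or $h=3$. Now $u^\ell=u$, so $u^{k^*-K}=u^{h-2}\ne1$.
The left side of \eqref{eq:compare} is $0$ for $h=1$ and $W(n)$ for
$h=3$. The integer $[n+\gamma]_{3K}$ is $(4K+1)/5$ or $(K+1)/5$, hence
less than $2n=K+1$, and $3\nmid2n+1$. So $W(n)=0$, and again
$pK\mid\Delta$. At $K=q/p$ we obtain $\Delta=0$; for $q=p$ this is
already contained in Lemma~\ref{lem:first}.
\end{proof}

\subsection{Proof of the classification}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $q-1\mid j$, then $F_j$ induces the identity on $\F_q$. The case $a=0$
is Proposition~\ref{prop:zero}. Assume therefore that $a\ne0$ and
$q-1\nmid j$.

\emph{Necessity.} By Proposition~\ref{prop:coefficient}, $g\in\{1,2\}$
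and $a^2=Db$ with $D=2g+1$. Let $rj\equiv g\pmod{q-1}$. By
Lemma~\ref{lem:first} and Propositions~\ref{prop:cubic}
and~\ref{prop:quintic}, $r\equiv1$ or $r\equiv-D\pmod\ell$. Hence
$j\equiv g$ or $Dj\equiv-g\pmod{q-1}$. These are the last two rows of
Table~\ref{tab:main}.

\emph{Sufficiency.} Let $a^2=Db\ne0$ with $D=2g+1\in\{3,5\}$. As noted
after \eqref{eq:model}, $\Psi=XQ^g$ permutes $\F_q$. This covers
$j\equiv g$. If $Dj\equiv-g\pmod{q-1}$, then
\[
 F_j(x)^D=\frac{x^D}{Q(x)^g}=\frac{b^{g+1}}{\Psi(b/x)}
 \qquad(x\in\F_q^\times).
\]
So $F_j$ is injective on $\F_q^\times$, and it vanishes only at $0$.
\end{proof}

\section{Flocks and \texorpdfstring{$j$}{j}-planes}\label{sec:geometry}

The equivalence of (i) and (ii) in Corollary~\ref{cor:geometry} is known
\cite{BEP05,Joh08}. We include the short verification in our coordinates.

\begin{proof}[Proof of Corollary~\ref{cor:geometry}]
For $(x,y)\in\F_q^2\setminus\{0\}$ put
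\[
 \phi_{x,y}(t):=t\,(xt^j-\theta y)^{q+1}
 =bt\,y^2+at^{j+1}xy+t^{2j+1}x^2 .
\]
The plane \eqref{eq:flock} with parameter $t$ meets the generator of the
cone through $(y^2,xy,x^2,0)$ in the point
$(y^2,xy,x^2,\phi_{x,y}(t))$. So (ii) holds exactly when every
$\phi_{x,y}$ permutes $\F_q$.

Condition (i) says that every map $z\mapsto z(xz^{j(q+1)}-\theta y)$
permutes $\F_{q^2}$. Such a map vanishes only at $0$, commutes with
multiplication by elements of norm one, and induces $\phi_{x,y}$ on
norms. Hence (i) and (ii) are equivalent.

By Lemma~\ref{lem:generators} and Theorem~\ref{thm:main}, the maps
$\phi_{x,y}$ with $y\ne0$ are all permutations exactly when (iii) holds.
In that case $2j+1$ is congruent modulo $q-1$ to one of the units $p^i$,
$3^{\pm1}$ or $5^{\pm1}$, according to the row. So the maps with $y=0$
are permutations as well.

It remains to name the flocks. The first two rows give the coefficient
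triples $(bt,at,t)$ and $(bt,0,t^{p^i})$, with $-b$ a nonsquare in the
second. These are the linear and the Kantor--Knuth flocks. After scaling,
$j\equiv1$ and $j\equiv2$ give $(3t,3t^2,t^3)$ and $(5t,5t^3,t^5)$, the
Fisher--Thas--Walker flock and Kantor's monomial flock. If $Dj\equiv-g$,
the substitution $t=\tau^D$ gives $(b\tau^D,a\tau^{g+1},\tau)$.
Interchanging $X_0$ and $X_2$ and scaling returns us to the case
$j\equiv g$.
\end{proof}

\begin{thebibliography}{BBB$^+$99}

\bibitem[Bal03]{Bal03}
S.~Ball, \emph{The number of directions determined by a function over a
finite field}, J. Combin. Theory Ser. A \textbf{104} (2003), 341--350.

\bibitem[BBB$^+$99]{BBB99}
A.~Blokhuis, S.~Ball, A.~E. Brouwer, L.~Storme, and T.~Sz\H{o}nyi,
\emph{On the number of slopes of the graph of a function defined on a
finite field}, J. Combin. Theory Ser. A \textbf{86} (1999), 187--196.

\bibitem[BEP05]{BEP05}
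R.~D. Baker, G.~L. Ebert, and T.~Penttila, \emph{Hyperbolic fibrations
and $q$-clans}, Des. Codes Cryptogr. \textbf{34} (2005), 295--305.

\bibitem[BGP01]{BGP01}
L.~Bader, D.~Ghinelli, and T.~Penttila, \emph{On monomial flocks},
European J. Combin. \textbf{22} (2001), 447--454.

\bibitem[FT79]{FT79}
J.~C. Fisher and J.~A. Thas, \emph{Flocks in $\mathrm{PG}(3,q)$},
Math. Z. \textbf{169} (1979), 1--11.

\bibitem[Joh08]{Joh08}
N.~L. Johnson, \emph{Homology groups of translation planes and flocks of
quadratic cones, II; $j$-planes}, Note Mat. \textbf{28} (2008).

\bibitem[JPW91]{JPW91}
N.~L. Johnson, R.~Pomareda, and F.~W. Wilke, \emph{$j$-planes},
J. Combin. Theory Ser. A \textbf{56} (1991), 271--284.

\bibitem[Kan86]{Kan86}
W.~M. Kantor, \emph{Some generalized quadrangles with parameters
$q^2,q$}, Math. Z. \textbf{192} (1986), 45--50.

\bibitem[LN97]{LN97}
R.~Lidl and H.~Niederreiter, \emph{Finite fields}, second ed., Cambridge
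University Press, 1997.

\bibitem[PS98]{PS98}
T.~Penttila and L.~Storme, \emph{Monomial flocks and herds containing a
monomial oval}, J. Combin. Theory Ser. A \textbf{83} (1998), 21--41.

\bibitem[R\'ed73]{Red73}
L.~R\'edei, \emph{Lacunary polynomials over finite fields},
North-Holland, 1973.

\bibitem[TF26]{TF26}
Z.~Tang and X.~Fan, \emph{A complete classification of permutation
binomials of the form $X^r(X^{2(q-1)}+a)$ over finite fields}, 2026,
arXiv:2611.14162.

\bibitem[Tha87]{Tha87}
J.~A. Thas, \emph{Generalized quadrangles and flocks of cones},
European J. Combin. \textbf{8} (1987), 441--452.

\end{thebibliography}
\end{document}
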